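\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\E}{\mathcal{E}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\title[Minimum modulus near order one]{A sharp minimum modulus theorem for entire functions of order slightly greater than one}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In 1994 A. Fryntov proved that Littlewood's constant $C(\rho)$, the infimum of $\limsup_{r\to\infty}\ln m(r,f)/\ln M(r,f)$ over the entire functions of lower order $\rho$, is less than $-1$ for every $\rho>1$. W. K. Hayman had asked in 1974 for a more precise description of $C(\rho)$ when $\rho$ is just greater than $1$. Here we determine $-1-C(\rho)$ in this range up to absolute constant factors: it is comparable to $(\rho-1)^2\exp\big(-12/(\pi^2(\rho-1)^2)\big)$.
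\end{abstract}

\maketitle

\section{Introduction}

Our aim is to find out how far the minimum modulus $m(r,f)$ of an entire function can stay below the reciprocal of its maximum modulus $M(r,f)$ when the order is close to one. Put
\[
\mathcal{L}(f)=\limsup_{r\to\infty}\frac{\ln m(r,f)}{\ln M(r,f)},\qquad
C(\rho)=\inf\{\mathcal{L}(f) ;\ f\text{ has lower order }\rho\}.
\]
The study of $C(\rho)$ goes back to J. E. Littlewood \cite{Li}. For $\rho\le1$ we have $C(\rho)=\cos\pi\rho$, by the theorem of Wiman and Valiron (see \cite{Kj} for lower order). Wiman conjectured that always $\mathcal{L}(f)\ge-1$. The analogous statements along a ray and along a curve are true (\cite{Be}, \cite{H-K}), but W. K. Hayman \cite{H1} disproved the conjecture for large orders. Recently Z.-G. Wang \cite{W} obtained $C(\rho)\sim-2\ln\rho$ as $\rho\to\infty$, solving Problem 2.33 of Hayman's list (\cite{H2}, \cite{H-L}).

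Problem 2.34 of that list concerns the other end of the range. It asks for more precise information on $C(\rho)$ for $\rho$ just greater than $1$, and in particular whether $C(\rho)=-1$ there or whether $C$ is strictly decreasing. A. Fryntov \cite{F} excluded the first possibility; for order one see \cite{H3} and \cite{D}. A bound in the opposite direction follows by applying the $\cos\pi\rho$ theorem to $f(\sqrt z)f(-\sqrt z)$. As far as we know, the best information available near $\rho=1$ was
\[
0<-1-C(\rho)\le 2\,|\cos(\pi\rho/2)|\le\pi(\rho-1).
\]
We prove that, for $\rho$ close to $1$ and with absolute constants,
\begin{equation}\label{main}
-1-C(\rho)\asymp(\rho-1)^2\exp\Big(-\frac{12}{\pi^2(\rho-1)^2}\Big).
\end{equation}
We do not decide whether $C$ is strictly decreasing, although (\ref{main}) gives an approximate form of this (Corollary \ref{cor}).

Throughout, $K$ and $c$ denote positive constants, which may change from line to line. They are absolute, except that they may depend on a fixed compact set or test function. The Riesz measure of a subharmonic function $v$ is $\mu_v=\Delta v/2\pi$.

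Section 2 collects the facts on subharmonic functions which we need.

In Section 3 we state the two halves of (\ref{main}) and construct the examples (Theorem \ref{example}). The construction explains the formula. Let $d=\pi(\rho-1)$. In the variable $\rho\ln z$, a function of order $\rho$ has a spare strip of width $2d$. A multiple zero hidden in this strip makes the minimum modulus small enough on an interval of length $l\approx de^{-4/d^2}$. Each such interval can be traded for a gain of size $l^3$ on the other circles, and there are about $1/d$ such intervals per unit length.

The remaining sections show that no function does better (Theorem \ref{min}). In Section 4 we study functions which are close to $-r^\rho\cos\rho\theta$ on an annulus. The starting point is Green's formula with the test function that belongs to Beurling's theorem on rays. We combine it with the classical radial projection of the zeros and with a blow-up argument of the kind used in regularity theory.

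Section 5 treats the circles on which the minimum is attained away from the expected direction. Its outcome is a monotonicity formula (Proposition \ref{monotone}).

In Section 6 we use this formula to prove Theorem \ref{min}.

\section{Subharmonic functions}

We use the following known facts. For (S1)--(S3) see \cite{Ho}, Chapter III, and \cite{Az}, Chapter 2.

\begin{itemize}
\item[(S1)] A sequence of subharmonic functions which is bounded in $L^1_{\rm loc}$ of a domain is locally uniformly bounded above and has locally bounded Riesz measures. If a sequence is locally uniformly bounded above and does not tend locally uniformly to $-\infty$, then a subsequence $w_n$ converges in $L^1_{\rm loc}$ to a subharmonic $w$. In this case the Riesz measures converge weakly, and $\limsup\max_Xw_n\le\max_Xw$ for compact $X$.
\item[(S2)] If subharmonic functions $w_n$ converge to $w$ in $L^1_{\rm loc}(\mathbb C)$, then for each $\varepsilon>0$ the part of $\{|w_n-w|>\varepsilon\}$ in a compact set can be covered by discs whose sum of radii tends to $0$. Hence a subsequence converges uniformly on almost every circle $|z|=r$.
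\item[(S3)] (Cartan's lemma.) If $w$ is subharmonic in the disc $D(z_0,2s)$ and the mean of $|w|$ there is at most $\tau\le1$, then $w\ge-\sqrt\tau$ in $D(z_0,s)$ outside discs whose sum of radii is at most $Ks\exp(-c/\sqrt\tau)$.
\item[(S4)] (\cite{Y}.) For every subharmonic $U$ of finite order there is an entire $f$ with $\ln|f(z)|-U(z)=O(\ln|z|)$ as $z\to\infty$ outside discs with finite sum of radii.
\end{itemize}

The map $\zeta\mapsto\ln|\cdot-\,\zeta|$ is continuous with values in $L^1$ of a segment. By the Riesz representation, the traces of a subharmonic function on horizontal segments therefore depend continuously in $L^1$ on the height. For the same reason, in (S1) these traces converge in $L^1$, uniformly for segments in a compact set. We regard this as a part of (S1).

For $U$ subharmonic in $\mathbb C$, let $A_U(r)$ and $B_U(r)$ be the infimum and the maximum of $U$ on $|z|=r$.

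\begin{lemma}\label{reduction}
Let $1<\rho<3/2$ and $0<\delta<1$. If a non-constant entire function $f$ of lower order at most $\rho$ satisfies $\mathcal L(f)<-1-\delta$, then there are $\rho_1\in[1,\rho]$ and a non-constant subharmonic function $U$ in $\mathbb C$ with
\begin{equation}\label{class}
U(0)=0,\qquad\sup_{z\ne0}\frac{U(z)}{|z|^{\rho_1}}<\infty,\qquad A_U\le-(1+\delta)B_U\ \text{ a.e.}
\end{equation}
\end{lemma}

\begin{proof}
By \cite{Kj}, the lower order $\rho_1$ of $f$ is at least $1$. Take P\'olya peaks $r_n\to\infty$ of order $\rho_1$ (see \cite{D-S}), so that $\ln M(tr_n,f)\le(1+o(1))\,t^{\rho_1}\ln M(r_n,f)$ for every $t>0$. By (S1), a subsequence of $\ln|f(r_nz)|/\ln M(r_n,f)$ converges to a subharmonic $U$ with $U(z)\le|z|^{\rho_1}$. By Jensen's formula the circular means of $U$ are non-negative, so $U(0)=0$. Finally, (S2) gives the last condition in (\ref{class}), and also $B_U(r)\ge1$ for $r>1$.
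\end{proof}

Given $\lambda>1$, we pass from $U$ to
\begin{equation}\label{coordinates}
u(x,y)=U\big(e^{(x+iy)/\lambda}\big),
\end{equation}
which has period $2\pi\lambda$ in $y$. For any subharmonic $v$ with this period we write $A_v(x)=\inf_yv(x,y)$ and $B_v(x)=\max_yv(x,y)$. The function $B_v$ is convex. Our model is the harmonic function
\[
H(x,y)=-e^x\cos y .
\]

\section{Littlewood's constant and the main results}

For $\rho>1$ put
\[
G(\rho)=d^2e^{-12/d^2},\qquad\text{where } d=\pi(\rho-1).
\]
The first theorem is a quantitative form of the theorem of Fryntov \cite{F}. The idea of collecting zeros into points of high multiplicity is Hayman's \cite{H1}. The way in which we do it in Step 1 also occurs in \cite{W}, Lemma 4.1.

\begin{theorem}\label{example}
There are $\rho_0>1$ and $c_0>0$ such that, for $1<\rho\le\rho_0$, some entire function $f$ of order and lower order $\rho$ satisfies $\mathcal L(f)\le-1-c_0G(\rho)$.
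\end{theorem}

\begin{proof}
We use (\ref{coordinates}) with $\lambda=\rho$, so all functions are extended with period $2\pi+2d$ in $y$. Let $\zeta=x+iy$ and
\[
T=3d,\qquad a=\tfrac12d(1-d^2),\qquad l=\varepsilon_1de^{-4/d^2},\qquad F=\{x;\ \operatorname{dist}(x,T\mathbb Z)\le200\,l\}.
\]
Here $\varepsilon_1$, and later $\varepsilon_2$, are small absolute constants, and $d$ is small.

\emph{Step 1.} Start with the $C^1$ subharmonic function which equals $H$ for $|y|\le\pi$ and $e^x$ for $\pi\le y\le\pi+2d$. For $n\in\mathbb Z$ let $\zeta_n=nT+i(\pi+d)$ and $\omega_n=e^{(\zeta-\zeta_n)/2}-1$. The neighbourhoods $\{|\omega_n|<a\}$ of the points $\zeta_n$ are disjoint. They lie in the strip $|y-\pi-d|<2\arcsin a\le d-d^3/2$. On each of them we replace $e^x=e^{nT}|1+\omega_n|^2$ by
\[
e^{nT}\Big(1+2\re\omega_n+a^2+2a^2\ln\frac{|\omega_n|}a\Big).
\]
This is at most $e^x$, and it agrees with $e^x$ to first order on $|\omega_n|=a$. We obtain a subharmonic function $u_1\le e^x$. Since $8a^2/d^2\ge2-4d^2$, for small $\varepsilon_1$ we have
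\begin{equation}\label{pit}
u_1(x,\pi+d)\le\big(-1+Kd^2+2a^2\ln(K\varepsilon_1)\big)e^x\le-(1+d^2)e^x,\qquad x\in F.
\end{equation}

\emph{Step 2.} For $h\in\{\pi+2l,\pi+10l\}$ put $\alpha=\pi/2h$ and $s=h-|y|$. The function
\[
k_h(\zeta)=-2\re\frac{e^{3\alpha\zeta}}{1+e^{2\alpha\zeta}}
=\sin(\alpha s)\Big(\frac{\cosh\alpha x}{\sinh^2\alpha x+\sin^2\alpha s}-2e^{\alpha x}\Big)
\]
is harmonic for $|y|<h$ and satisfies $e^{-x}|k_h|\le Ks/(x^2+s^2)$. For $|x|,s\le\sqrt d$ we have $e^{-x}k_h=(2+o(1))\,s/(x^2+s^2)$ as $d\to0$. Therefore $\Sigma_h(\zeta)=\sum_{n\in\mathbb Z}e^{nT}k_h(\zeta-nT)$ has the following properties.
\begin{itemize}
\item $|\Sigma_h|\le Ke^x/l$ for $|y|\le\pi+l$.
\item $Te^{-x}\Sigma_h(x)\to-\int_{\mathbb R}\dd t/\cosh(t/2)=-2\pi$ as $d\to0$, uniformly for real $x$, since the left side is a Riemann sum.
\item If $x\notin F$ and $\big||y|-\pi\big|\le l$, then the ratio of $e^{-x}\Sigma_h$ to $s\sum_n(x-nT)^{-2}$ lies between $1.9$ and $2.1$. Indeed, the last sum is at least $T^{-2}$, while the terms with $|x-nT|>\sqrt d$ contribute only $O(d^{-3/2})$ to it.
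\end{itemize}
Hence $w=\varepsilon_2l^3(2\Sigma_{\pi+2l}-\Sigma_{\pi+10l})$ satisfies $|w|\le K\varepsilon_2l^2e^x$ for $|y|\le\pi+l$, and
\[
w(x,0)\le-\delta e^x,\qquad\text{where }\delta=\varepsilon_2l^3/T=\tfrac13\varepsilon_1^3\varepsilon_2G(\rho).
\]
Moreover $w<0$ if $x\notin F$ and $\big||y|-\pi\big|\le l$, because $2\cdot2.1\cdot3<1.9\cdot9$.

Let $\psi(y)$ be a cutoff equal to $1$ for $|y|\le\pi$ and to $0$ for $|y|\ge\pi+l/2$, with $|\psi^{(j)}|\le Kl^{-j}$ for $j=1,2$. In the strips between, $|\Delta(\psi w)|\le K\varepsilon_2e^x$ and $\Delta u_1=e^x$. So $u=u_1+\psi w$ is subharmonic for small $\varepsilon_2$, and $e^x\le B_u(x)\le(1+l^2)e^x$.

If $x\notin F$, then $B_u(x)=e^x$, since $H\le(1-l^2/3)e^x$ for $|y|\le\pi-l$. Also $u(x,0)\le-(1+\delta)e^x$. If $x\in F$, we have (\ref{pit}). Thus $A_u\le-(1+\delta)B_u$ everywhere.

\emph{Step 3.} The function $U$ corresponding to $u$, with $U(0)=0$, is subharmonic in $\mathbb C$ and satisfies $U(e^{T/\rho}z)=e^TU(z)$. The function $\max(U,-2|z|^\rho)$ is continuous and has the same homogeneity. Take $f$ from (S4). Every large $z$ is the centre of a circle of radius at most $1$ which misses the exceptional discs. By the maximum principle,
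\[
\ln|f(z)|\le\max\big(U(z),-2|z|^\rho\big)+o(|z|^\rho).
\]
Also $\ln M(r,f)\ge(1-o(1))r^\rho$. Hence $f$ has order and lower order $\rho$, and $\mathcal L(f)\le-1-\delta$.
\end{proof}

Our principal result says that Theorem \ref{example} is sharp. Its proof occupies Sections 4--6.

\begin{theorem}\label{min}
There are $\rho_0>1$ and $K_0>0$ such that, for $1<\rho\le\rho_0$, every non-constant entire function $f$ of lower order at most $\rho$ satisfies $\mathcal L(f)\ge-1-K_0G(\rho)$.
\end{theorem}

\begin{corollary}\label{cor}
There is $\rho_0>1$ such that
\[
c_0G(\rho)\le-1-C(\rho)\le K_0G(\rho),\qquad1<\rho\le\rho_0 .
\]
This remains true if the order is used instead of the lower order in the definition of $C(\rho)$. Moreover, $C(\rho')<C(\rho)$ whenever $1<\rho$ and $\rho+K(\rho-1)^3\le\rho'\le\rho_0$.
\end{corollary}

\begin{proof}
Combine the two theorems. For the last assertion, note that $G$ is increasing and that $G(\rho+K(\rho-1)^3)/G(\rho)\to e^{24K/\pi^2}$ as $\rho\to1$.
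\end{proof}

\section{On functions close to the model}

From now on $U$ is a non-constant function satisfying (\ref{class}), $1<\lambda<1.1$, $d=\pi(\lambda-1)$, and $u$ is given by (\ref{coordinates}).

Fix a smooth radial probability density which is positive exactly on the open unit disc, and let $\Omega$ be its rescaling to the disc of radius $r_0$. The absolute constant $r_0<1/20$ is chosen in Lemma \ref{green}. The kernel $L=\ln|\cdot|-\Omega*\ln|\cdot|$ increases with $|z|$ and vanishes for $|z|\ge r_0$. Every subharmonic $v$ satisfies $v=v*\Omega+L*\mu_v$. Let $\psi$ be smooth and even, with $0\le\psi\le1$, equal to $1$ on $[-2r_0,2r_0]$ and supported in $[-3r_0,3r_0]$. For subharmonic $v$ of period $2\pi\lambda$ put
\begin{gather*}
g_v(x)=(v*\Omega)(x,0)+\int L(x-\xi)\psi(y)\dd\mu_v(\xi,y),\\
\phi_v=g_v+B_v,\qquad\Lambda_v=2B_v-v(\cdot,\pi)-v(\cdot,-\pi)\ge0 .
\end{gather*}
Thus $g_v$ is obtained from $v(\cdot,0)$ by projecting the nearby mass onto the real axis. We have
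\begin{equation}\label{Gamma}
v(x,0)-g_v(x)=\int\Gamma(x-\xi,y)\dd\mu_v(\xi,y),\qquad\Gamma(t,y)=L(t+iy)-\psi(y)L(t)\ge0 .
\end{equation}
The map $y\mapsto\Gamma(\cdot,y)\in L^1(\mathbb R)$ is Lipschitz, and it vanishes for $y=0$ and for $|y|\ge3r_0$.

Let $\mathsf s(y)=|\sin y|$ for $|y|\le\pi$, and $\mathsf s(y)=0$ otherwise. For smooth $\chi$ with compactly supported derivative define
\begin{align*}
J(v;\chi)={}&\iint v\,(\chi''-2\chi')\,e^{-x}\mathsf s(y)\dd x\dd y\\
&+2\iint\big(\chi(\xi+t)-\chi(\xi)\big)e^{-\xi-t}\,\Gamma(t,y)\dd t\dd\mu_v(\xi,y).
\end{align*}
Note that $J$ vanishes on all translates of $H$.

\begin{lemma}\label{green}
If $r_0$ is small enough, there is a function $\omega(y)\ge c|y|\mathsf s(y)$ such that, for compactly supported $\chi$,
\[
J(v;\chi)=2\pi\int\chi(\xi)e^{-\xi}\omega(y)\dd\mu_v+\int\chi e^{-x}(\Lambda_v-2\phi_v)\dd x .
\]
\end{lemma}

\begin{proof}
The Laplacian of $\chi e^{-x}\mathsf s$ is $(\chi''-2\chi')e^{-x}\mathsf s$ plus the measure $\chi e^{-x}\dd x$ taken twice on $y=0$ and once on each of $y=\pm\pi$. So Green's formula and (\ref{Gamma}) give the identity, with
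\[
\omega(y)=\mathsf s(y)-\frac1\pi\int e^{-t}\Gamma(t,y)\dd t .
\]
Put $j(y)=\int e^{-t}L(t+iy)\dd t$ and $\overline\Omega(y)=\int e^{-t}\Omega(t+iy)\dd t$. Then $j$ is even, and $j''+j+2\pi\overline\Omega$ is the point mass $2\pi$ at $0$. Hence, for $0<y\le3r_0$,
\[
\pi\omega(y)\ge\pi\sin y-j(y)+j(0)=2\pi\int_0^y\sin(y-t)\overline\Omega(t)\dd t-|j(0)|(1-\cos y).
\]
The right side is at least $(c/r_0-Kr_0)y^2$, with $c$ and $K$ independent of $r_0$.
\end{proof}

We measure the deviation from the model over an interval $I$ by
\begin{align*}
E(v;I)&=\iint_{I\times[-\pi,\pi]}|v-H|\dd x\dd y,\\
D(v;I)&=\delta+\int_I(\Lambda_v+|\phi_v|)\dd x+\int_{I\times\mathbb R}|y|\mathsf s(y)\dd\mu_v .
\end{align*}
For $k\in\mathbb Z$ let $\theta_k$ be a minimum point of $(u*\Omega)(k,\cdot)$, and put
\begin{gather*}
\gamma_k=e^{-k}\max\big\{-(u*\Omega)(k,\theta_k),\tfrac12B_u(k)\big\},\qquad u_k(x,y)=\frac{u(x+k,y+\theta_k)}{\gamma_ke^k},\\
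E_k=\min\{1,E(u_k;[-1,1])\},\qquad D_k=\min\{1,D(u_k;[-1,1])\}.
\end{gather*}
If $B_u(k)=0$, we simply set $D_k=E_k=1$. Fix a smooth function $\chi_0$ which equals $1$ on $(-\infty,-2]$, equals $0$ on $[2,\infty)$, and is strictly decreasing between. Our three basic quantities are
\[
\E_k^2=\sum_{j\in\mathbb Z}2^{-|j-k|}(D_j+E_j^2),\qquad p_k=J(u_k;\chi_0),\qquad b_k=\ln\frac{\gamma_{k+1}}{\gamma_k}.
\]
Clearly $\E_k^2\ge\delta$ and $\E_{k\pm1}^2\le2\E_k^2$.

A sequence of data $(U,\lambda,\delta,k)$ will be called \emph{critical} if
\[
d\to0,\qquad\E_k\to0,\qquad G(\lambda)/\delta\to0 .
\]
Lemmas \ref{basic}--\ref{increment} concern an arbitrary critical sequence, and $O$ and $o$ refer to it. We normalize so that $k=0$, $\theta_0=0$ and $\gamma_0=1$, hence $u=u_0$. We write $\E=\E_0$ and omit the subscript $u$.

\begin{lemma}\label{basic}
Let $j$ be a fixed integer and $I$ a fixed compact interval.
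\begin{itemize}
\item[(i)] With a suitable choice of $\theta_j$ modulo $2\pi\lambda$, and with $K$ independent of $j$, we have eventually
\[
|\theta_j|+|\ln\gamma_j|\le K2^{|j|/2}\E,\qquad E\big(u;[j-\tfrac12,j+\tfrac12]\big)\le Ke^j2^{|j|/2}\E .
\]
Moreover, eventually $(u_j*\Omega)(0,0)=-1$.
\item[(ii)] $D(u;I)=O(\E^2)$, $\int_I|B-e^x|\dd x=O(\E)$ and $\sup_y\int_I|u(x,y)|\dd x=O(1)$.
\item[(iii)] If $D_i=o(\E^2)$ and $\theta_i=o(\E)$ for every $i$, then $D(u;I)=o(\E^2)$.
\end{itemize}
\end{lemma}

\begin{proof}
We have $E_j\le2^{|j|/2}\E$ and $D_j\le2^{|j|}\E^2$. Put $v=u_j$. Since $v-H$ is subharmonic, its mass on compact subsets of $(-1,1)\times(-\pi,\pi)$ is $O(\E)$. Hence $g_v+e^x$, and with it $B_v-e^x$, has norm $O(\E)$ in $L^1(-0.9,0.9)$. By convexity, $B_v\to e^x$ locally uniformly there. In particular $B_v(0)\ne2$, so $(v*\Omega)(0,0)=-1$. By (S1) and periodicity, $v\to H$ in $L^1_{\rm loc}$ for $|x|<0.9$, and eventually $\int_{-0.8}^{0.8}|v(x,y)|\dd x\le K$ for all $y$.

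Choose $\vartheta=\theta_{j+1}-\theta_j$ in $[-\pi\lambda,\pi\lambda]$. The rectangles defining $E_j$ and $E_{j+1}$ overlap in a rectangle of width $1$ and height at least $2$. Comparing the two models there, we get $|e^{i\vartheta}-e^{b_j}|\le K(E_j+e^{b_j}E_{j+1})$. Thus $|\vartheta|+|b_j|\le K(E_j+E_{j+1})$. Since $u(x+j,y)=\gamma_je^jv(x,y-\theta_j)$, this proves (i) and the last two claims of (ii).

It remains to see how $D$ changes under a vertical shift by $\vartheta=O(\E)$. Let $\varphi\ge0$ be smooth, equal to $1$ on $[-\frac12,\frac12]$ and supported in $[-0.8,0.8]$. The function $Y(y)=\int(B_v(x)-v(x,y))\varphi(x)\dd x$ is non-negative. Its second derivative is $\int v\varphi''\dd x$ minus the projection of $2\pi\varphi\mu_v$ on the $y$-axis. Therefore, for all $b$ and $t>0$,
\begin{equation}\label{semiconcave}
Y(b+t)+Y(b-t)+2\pi\int(t-|y-b|)^+\varphi\dd\mu_v\le2Y(b)+Kt^2 .
\end{equation}
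We use this with $b=\pm\pi$, where $Y(b)\le KD_j$, and with $t=|\vartheta|$ and $t=2|\vartheta|$. We also use
\[
|y-\vartheta|\mathsf s(y-\vartheta)\le K\Big(|y|\mathsf s(y)+\vartheta^2\mathbf 1_{|y|\le1}+\big(2|\vartheta|-\big||y|-\pi\big|\big)^+\Big).
\]
Finally, by its definition, $g_v$ changes by $O(|\vartheta|\E)$ in $L^1(-\frac12,\frac12)$. Altogether
\[
D\big(v(\cdot,\cdot+\vartheta);[-\tfrac12,\tfrac12]\big)\le KD_j+O(|\vartheta|\E),
\]
and (ii) and (iii) follow.
\end{proof}

In particular, the mass of $u$ on compact subsets of the strip $|y|<\pi$ is $O(\E)$. Hence $|p_0|+|b_0|=O(\E)$, and the Cauchy--Schwarz inequality gives
\begin{equation}\label{moment}
\int_{I\times[-1,1]}|y|\dd\mu=O(\E^{3/2}).
\end{equation}

\begin{lemma}\label{blowup}
{\rm(i)} We have $\theta_j=o(\E)$ for every $j$, and $\partial_y(u*\Omega)(x,0)=o(\E)$ locally uniformly in $x$.

{\rm(ii)} There is an absolute constant $K_1>0$ such that, if $D_j=o(\E^2)$ for every $j$, then $E_0^2+K_1p_0b_0=o(\E^2)$.
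\end{lemma}

\begin{proof}
It suffices to argue along a subsequence. So we may assume that the subharmonic functions $w_n=(u-H)/\E$ converge in $L^1_{\rm loc}$ of the strip $|y|<\pi$ to some $w$. By Lemma \ref{basic}, $w$ is harmonic for $y\ne0$. Its $L^1$ norm over $|x-j|\le\frac12$ is at most $Ke^j2^{|j|/2}$. Both $w*\Omega$ and $\partial_y(w*\Omega)$ vanish at the origin.

\emph{Convergence up to the boundary.} For a test function $\varphi$ put $W_n(y)=\int w_n\varphi\dd x$. Then
\begin{equation}\label{ode}
W_n''=-\int w_n\varphi''\dd x+\nu_n,
\end{equation}
where $\nu_n$ is the projection of $2\pi\varphi\mu/\E$. The first term is bounded in $L^1(1,\pi)$, and $\int_{[1,\pi]}(\pi-y)\dd|\nu_n|=O(\E)$. Integrating twice, we see that on $[1,\pi]$ the $W_n$ differ by $O(\E)$ from uniformly Lipschitz functions. The same holds on $[-\pi,-1]$. So $W_n$ converges uniformly on $[-\pi,\pi]$ to the continuous extension $W$ of $\int w\varphi\dd x$. Applying this to the translates and derivatives of $\varphi$, we find that
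\[
w^\varphi(x,y)=\int w(x+t,y)\varphi(t)\dd t
\]
is smooth up to the boundary in each of the strips $0\le\pm y\le\pi$.

For $\varphi\ge0$, the second derivative of $\int w_n^+\varphi\dd x$ is at least $-\int w_n^+|\varphi''|\dd x$, which is bounded in $L^1(-\pi,\pi)$. Its values at $y=\pm\pi$ are bounded, since $w_n\le(B-e^x)/\E$ there. So it is bounded on $[-\pi,\pi]$, and then so is $\int|w_n|\varphi\dd x$. Consequently $w_n\to w$ in $L^1(I\times[-\pi,\pi])$.

By (\ref{Gamma}), (\ref{moment}) and Lemma \ref{basic}(ii), $u(x,0)+u(x,\pm\pi)$ has norm $O(\E^{3/2})$ in $L^1(I)$. Thus
\begin{equation}\label{dirichlet}
w^\varphi(x,0)+w^\varphi(x,\pm\pi)=0 .
\end{equation}
Expansion in a Fourier series in $y$ gives the following Liouville property. A harmonic function in $0<y<\pi$ with the growth of $w$ is a multiple of $e^x\sin y$ if it has zero Dirichlet data, and a multiple of $e^x\cos y$ if it has zero Neumann data.

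\emph{Proof of} (i). By (\ref{dirichlet}), the odd part in $y$ of each $w^\varphi$, and hence of $w$, is a multiple of $e^x\sin y$. As $\partial_y(w*\Omega)(0,0)=0$, it vanishes. This proves the second claim. The first follows from
\[
0=\partial_y(u*\Omega)(j,\theta_j)=e^j\sin\theta_j+\E\,\partial_y(w_n*\Omega)(j,\theta_j).
\]

\emph{Proof of} (ii). Let $\varphi\ge0$ be supported in $I$. By (i) and Lemma \ref{basic}(iii), $D=D(u;I)=o(\E^2)$. Put $y_n=\pi-\sqrt D$ and $Y(y)=\int(B-u)\varphi\dd x$. As in (\ref{semiconcave}), $Y(y_n)=O(D)$. Since $Y\ge0$ and $Y''\le K$, the one-sided derivatives of $Y$ at $y_n$ are $O(\sqrt D)$. Hence $W_n'(y_n)\to0$. Also $\nu_n([1,y_n])=O(\sqrt D/\E)\to0$. Integrating (\ref{ode}), we get $W'(y)=\int_y^\pi\int w\varphi''\dd x\dd t$ for $1<y<\pi$. Thus $\partial_yw^\varphi(x,\pi)=0$.

The function
\[
w_*=e^x\big(x\cos y+(\pi-|y|)|\sin y|\big)
\]
is harmonic in $0<y<\pi$. It satisfies $\partial_yw_*(x,\pi)=0$ and $w_*(x,y)+w_*(x,\pi-y)=\pi e^x\sin y$. By (\ref{dirichlet}), $w^\varphi(x,y)+w^\varphi(x,\pi-y)$ is also a multiple of $e^x\sin y$. After subtracting a multiple of $w_*$, the function $w^\varphi$ therefore becomes odd about $y=\pi/2$. It then has zero Neumann data on both sides, so it is a multiple of $H$.

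It follows that $w=\sigma(w_*+\alpha H)$ for some real $\sigma$. Here $\alpha$ is the absolute constant determined by $(w*\Omega)(0,0)=0$. Since $w(x+1,y)=e\,(w-\sigma H)(x,y)$, we have $(w*\Omega)(1,0)=e\sigma$. So $e\gamma_1=-(u*\Omega)(1,\theta_1)$ gives $b_0=-\sigma\E+o(\E)$. By (\ref{moment}),
\[
p_0=2\sigma\E\int_{-\pi}^\pi(\pi-|y|)\sin^2y\dd y+o(\E)=\pi^2\sigma\E+o(\E).
\]
Finally, $E_0/\E$ tends to $|\sigma|$ times a positive absolute constant.
\end{proof}

\section{The exceptional circles}

We call $x$ \emph{exceptional} if it belongs to
\[
F=\Big\{x\in[-3,3];\ \inf_{|y|\le r_0}u(x,y)>-(1+\delta)B(x)\Big\}.
\]
The function $G$ enters only through the next lemma. The bound for the local mass in its proof is similar to the one in \cite{W}, Lemma 2.2.

\begin{lemma}\label{small}
There are numbers $R\to0$ with $R\ge\E$ such that $|F|R^2=o(\E^2)$ and $\sup_x|F\cap[x,x+R]|=o(R)$.
\end{lemma}

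\begin{proof}
For almost every $x\in F$ there is $y$ with
\begin{equation}\label{deep}
r_0<|y|\le\pi+d,\qquad u(x,y)<-B(x).
\end{equation}
By Lemma \ref{basic}(ii) and convexity, $B-e^x=O(\sqrt\E)$ on compact intervals.

Suppose first that $\E\ge d^{100}$. By Lemma \ref{basic} and periodicity, $u-H$ has norm $O(d+\E)=O(\E^{1/100})$ in $L^1([-5,5]^2)$. Since $H\ge-e^x\cos r_0$ for $r_0\le|y|\le4$, (S3) and (\ref{deep}) give $|F|\le\E^2$. We take $R=\E$.

Now let $\E<d^{100}$. We apply (S3), with $s=d/2$ and $\tau=\sqrt\E$, to $O(d^{-2})$ discs. This shows that the points (\ref{deep}) with $|y|\le\pi-d$ account for a subset of $F$ of measure at most $\E^2$.

It remains to consider points $z_0=x_0+iy_0$ with $|x_0|\le3$ and $\big||y_0|-\pi\big|\le d$. Let $n(t)$ be the mass of $u$ in $D(z_0,t)$. Adding a suitable constant of size $O(\sqrt\E)$ to $e^x-u$, we obtain a function $h$ which is non-negative for $|x|\le4$ and satisfies $\int_{-4}^4h(x,\pm\pi)\dd x=O(d^{50})$. On the nearer of the lines $y=\pm\pi$ choose $z_1$ with $|\re z_1-x_0|\le d^{10}$ and $h(z_1)\le d^{30}$. Put $s=|z_1-z_0|$ and $\varrho=d+d^3$, so that $\varrho-s\ge d^3/2$.

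Let $\mathcal G$ be the Green function of $D(z_0,\varrho)$ with pole $z_1$. On $D(z_0,t)$, where $t\le d/2$, we have
\[
\mathcal G\ge\ln\frac{\varrho^2+st}{\varrho(s+t)}\ge\frac{(\varrho-s)(\varrho-t)}{\varrho(\varrho+t)} .
\]
Since $h\ge0$ and $\Delta h=e^x-2\pi\mu$, the Poisson--Jensen formula gives
\[
\int\mathcal G\dd\mu\le h(z_1)+\frac1{2\pi}\iint\mathcal Ge^x\dd x\dd y\le d^{30}+e^{x_0}\frac{\varrho^2-s^2}4(1+Kd^2).
\]
Here we used $e^x\le e^{x_0}(1+(x-x_0)+Kd^2)$; the linear term contributes $e^{x_0}(\re z_1-x_0)(\varrho^2-s^2)/8$. It follows that
\begin{equation}\label{mass}
n(t)\le\tfrac12e^{x_0}d^2\,(1+Kd^2+Kt/d),\qquad t\le d/2 .
\end{equation}
The function $h-K|z-z_1|^2$ is superharmonic. So the mean of $h$ over $D(z_1,3d)$, and hence over $D(z_0,d/2)$, is at most $Kd^2$. By Jensen's formula,
\[
u(z_0)\ge e^{x_0}-Kd^2-\int_0^{d/2}\frac{n(t)}t\dd t .
\]
Put $l=K_*de^{-4/d^2}$, with a large absolute constant $K_*$. If $n(t)\le d^2t/l$ for all $t\le l$, then (\ref{mass}) yields
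\[
u(z_0)\ge-e^{x_0}-Kd^2+\tfrac12e^{x_0}d^2\ln K_*\ge-e^{x_0}+d^2>-B(x_0).
\]
Thus every remaining point (\ref{deep}) is the centre of a disc of some radius $t\le l$ which carries mass greater than $d^2t/l$. If $x_0$ is confined to an interval of length $d$, then by (\ref{mass}) the union of these discs has mass at most $Kd^2$. By Vitali's covering lemma, these $x_0$ form a set of measure at most $Kl$. Hence
\[
|F\cap[x,x+d]|\le Kl+\E^2,\qquad|F|\le Kl/d+\E^2 .
\]
Take $R=(d\,\E^2)^{1/3}$, so that $\E\le R\le d$. Since $l^3/d=K_*^3G(\lambda)=o(\delta)=o(\E^2)$, we have $l=o(R)$. Both assertions follow.
\end{proof}

\begin{lemma}\label{gain}
We have $\int_{-3}^3\phi^+\dd x=o(\E^2)$ and $\delta\le K\int_{-1}^1|\phi|\dd x+o(\E^2)$.
\end{lemma}

\begin{proof}
Let $|x|\le3$ and $|y|\le r_0$. There $\partial_y^2(u*\Omega)\ge c$, so Lemma \ref{blowup}(i) gives $(u*\Omega)(x,y)\ge(u*\Omega)(x,0)-o(\E^2)$. Moreover $L(t+i(y-y'))\ge\psi(y')L(t)$ for all $t$ and $y'$. Thus $u(x,y)\ge g(x)-o(\E^2)$, and
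\[
\phi\le-\delta B+o(\E^2)\quad\text{on }[-3,3]\setminus F .
\]
As $|F|\to0$, it only remains to prove that $\int_F\phi^+\dd x=o(\E^2)$.

Let $\nu$ be the projection on the real axis of $\psi(y)\mu$, restricted to $|x|\le8$. Its total mass is $O(\E)$. Put $P(z)=\int\ln|z-\xi|\dd\nu(\xi)$. For $|x|\le7$ we can write
\[
\beta:=-g=B-\phi=e^x-P-q,\qquad\|q\|_{C^2}=O(\E).
\]
Let $e_0=(|\phi|+\Lambda)\mathbf 1_{[-7,7]}$, so that $\|e_0\|_1=O(\E^2)$. Let $\Pi_y(x)=y/(\pi(x^2+y^2))$ be the Poisson kernel.

\emph{Step 1.} Put $W(x,y)=u(x,\pi-y)$ and
\[
\Xi=W-e^x\cos y+P(x+iy)+q(x).
\]
Then $\Xi(x,0)=W(x,0)-\beta(x)$ has modulus at most $e_0(x)$. The function $(\Xi+K\E y^2-\Pi_y*e_0)^+$ is subharmonic in $(-7,7)\times(0,1)$ and has $L^1$ norm $O(\E)$. Its traces tend to $0$ in $L^1_{\rm loc}$ as $y\to0$. So its extension by zero is subharmonic, and it is $O(\E y)$ on $[-6,6]\times(0,\frac12]$. On this rectangle we obtain
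\begin{equation}\label{upper}
W-\beta\le\Pi_y*e_0+K\E y-\big(P(x+iy)-P(x)\big).
\end{equation}
For $y<0$ we have $W-\beta\le B-\beta\le e_0$.

\emph{Step 2.} We bound $n(x)=\nu([x-R,x+R])$, with $R$ from Lemma \ref{small}. Let $\varphi$ be smooth, with $0\le\varphi\le1$, equal to $1$ on $[-2,2]$ and supported in $[-3,3]$. For $|x_0|\le5$ and small $\varepsilon>0$ put
\[
\Phi(x,y)=\bigg(\Big(\varphi\Big(\frac{x-x_0}R\Big)-\frac{|y|}{\varepsilon R}\Big)^+\bigg)^2 .
\]
The Laplacian of $\Phi$ consists of the density $-4\varphi/(\varepsilon R)$ on $y=0$, and of an area density on $\{\Phi>0\}$ which lies between $(\varepsilon R)^{-2}$ and $3(\varepsilon R)^{-2}$. Since $W$ is subharmonic, $\int W\Delta\Phi\ge0$. Inserting the bounds of Step 1, we get
\[
\int_{y>0}\big(P(x+iy)-P(x)\big)\Delta\Phi\le\int\beta\,\Delta\Phi+\frac K\varepsilon\big(\E R+\Pi_R*e_0(x_0)\big).
\]
The left side is at least $\frac12n(x_0)\ln2$. Indeed, $\ln|x+iy-\xi|-\ln|x-\xi|$ is non-negative, and it is at least $\frac12\ln2$ on the triangle $|x-\xi|<y<\varepsilon R$. On the right side,
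\[
\int\beta\,\Delta\Phi=\frac{2\varepsilon R}3\int\beta(x)\frac{\mathrm d^2}{\mathrm dx^2}\varphi^3\Big(\frac{x-x_0}R\Big)\dd x\le K\varepsilon R^2+K\varepsilon R\,\Pi_R*\nu(x_0).
\]
Now $R\,\Pi_R*\nu\le K\,\Pi_R*n$ and $\E\le R$. Fixing $\varepsilon$ small enough, we obtain on the whole real line
\[
n\le\tfrac12\Pi_R*n+K(R^2+\Pi_R*e_0)+n\mathbf 1_{|x|>5}.
\]
We convolve this with $\Pi_R$ and iterate, using that $n$ is bounded and that $\Pi_{jR}\le j\,\Pi_R$. For $|x|\le3$ we have $\Pi_R*(n\mathbf 1_{|x|>5})\le KR\int n\dd x\le KR^2$. Therefore
\begin{equation}\label{density}
R\,\Pi_R*\nu\le K(R^2+\Pi_R*e_0)\quad\text{on }[-3,3].
\end{equation}

\emph{Step 3.} Let $\langle\cdot\rangle$ denote the mean over $[x-R,x+R]$. We have $B\le\langle B\rangle$ by convexity. A direct estimate of the logarithmic kernel gives $P-\langle P\rangle\le KR\,\Pi_R*\nu$. As $\phi=B-e^x+P+q$, (\ref{density}) implies
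\[
\phi\le\langle\phi\rangle+K(R^2+\Pi_R*e_0)\le K(R^2+\Pi_R*e_0)\quad\text{on }[-3,3].
\]
By Lemma \ref{small},
\[
\int_F\phi^+\dd x\le K|F|R^2+K\|e_0\|_1\sup(\Pi_R*\mathbf 1_F)=o(\E^2).\qedhere
\]
\end{proof}

\begin{lemma}\label{increment}
There is an absolute constant $c_1>0$ such that $e^{b_0}p_1-p_0\ge c_1D_0-o(\E^2)$.
\end{lemma}

\begin{proof}
The function $\chi=\chi_0(\cdot-1)-\chi_0$ is positive on $(-2,3)$ and vanishes elsewhere. Since $-2\phi=2|\phi|-4\phi^+$, Lemmas \ref{green} and \ref{gain} give $J(u;\chi)\ge c_1D_0-o(\E^2)$. On the other hand,
\[
J(u;\chi)=e^{b_0}J\big(u_1(\cdot,\cdot-\theta_1);\chi_0\big)-p_0 .
\]
Both kernels in $J$ are Lipschitz in $y$, and $J$ vanishes on the translates of $H$. So, by Lemma \ref{basic}, removing the shift $\theta_1$ causes an error $O(|\theta_1|\E)$. This is $o(\E^2)$ by Lemma \ref{blowup}(i).
\end{proof}

An estimate which holds eventually along every critical sequence holds whenever $d$, $\E_k$ and $G(\lambda)/\delta$ are below some absolute constant. In this way we reach the monotonicity formula.

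\begin{proposition}\label{monotone}
There are absolute constants $\varepsilon_0>0$ and $\kappa\in(0,\frac12]$, and numbers $Q_k$ with $|Q_k|\le K\E_k^2$, with the following property. Put $\tau_k=\gamma_k^{1-\kappa}$ and $Z_k=\tau_k(p_k-Q_k)$. If $d$, $\E_k$ and $G(\lambda)/\delta$ are at most $\varepsilon_0$, then
\[
|p_k|+|b_k|\le K\E_k,\qquad Z_{k+1}-Z_k\ge c\,\tau_k\E_k^2 .
\]
\end{proposition}

\begin{proof}
The first inequality was noted after Lemma \ref{basic}. For a bounded sequence $Y$ write $\widetilde Y_k=\sum_j2^{-|j-k|}Y_j$. There is an absolute constant $K_2$ such that
\begin{equation}\label{structure}
E_k^2+K_1p_kb_k\le K_2\widetilde D_k+\E_k^2/10
\end{equation}
whenever $d$, $\E_k$ and $G(\lambda)/\delta$ are at most $1/K_2$. Otherwise, letting $K_2\to\infty$, we would get a critical sequence violating (\ref{structure}). The left side is $O(\E_k^2)$, so this sequence would have $\widetilde D_k=o(\E_k^2)$, contrary to Lemma \ref{blowup}(ii).

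Choose $\kappa\le\frac12$ with $\kappa(1+3K_2)\le c_1K_1$. Put
\[
Y_j=c_1D_j+\frac\kappa{K_1}E_j^2,\qquad Q_k=\frac13\Big(\sum_{j<k}2^{1+j-k}Y_j-\sum_{j\ge k}2^{k-j}Y_j\Big).
\]
Then $|Q_k|\le K\E_k^2$ and $Q_{k+1}-Q_k=Y_k-\widetilde Y_k/3$. Along any critical sequence, Lemma \ref{increment} and (\ref{structure}) give
\begin{align*}
\frac{Z_{k+1}-Z_k}{\tau_k}&=(e^{b_k}p_{k+1}-p_k)-\kappa b_kp_{k+1}-(Q_{k+1}-Q_k)+O(\E_k^3)\\
&=(1-\kappa b_k)(e^{b_k}p_{k+1}-p_k)-\kappa b_kp_k-Y_k+\tfrac13\widetilde Y_k+O(\E_k^3)\\
&\ge\tfrac13\widetilde Y_k-\frac\kappa{K_1}\Big(K_2\widetilde D_k+\frac{\E_k^2}{10}\Big)-o(\E_k^2).
\end{align*}
By the choice of $\kappa$, this is eventually at least $\kappa\E_k^2/(5K_1)$.
\end{proof}

\section{Proof of the minimum modulus theorem}

Proposition \ref{monotone} says nothing about the annuli on which $U$ is far from the model. We control those by the even part of $U$. In this section $\mu$ is the Riesz measure of $U$.

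By (\ref{class}) and Hadamard's theorem, for each real $t$ there is $a(t)\in\mathbb C$ with
\begin{align*}
U(z)=\re(a(t)z)&+\int_{|\zeta|\le e^t}\ln\Big|1-\frac z\zeta\Big|\dd\mu(\zeta)\\
&+\int_{|\zeta|>e^t}\Big(\ln\Big|1-\frac z\zeta\Big|+\re\frac z\zeta\Big)\dd\mu(\zeta).
\end{align*}
Here $\mu\ne0$, because $\delta>0$. Put
\[
V(z)=U(z)+U(-z)=\int\ln\Big|1-\frac{z^2}{\zeta^2}\Big|\dd\mu,\qquad V^*(z)=\int\ln\Big|1-\frac{z^2}{|\zeta|^2}\Big|\dd\mu .
\]
Then $V^*(r)\le A_V(r)\le A_U(r)+B_U(r)\le0$ for almost every $r$. Define
\[
N(t)=e^{-t}\int_0^\pi V^*(e^{t+i\theta})\sin\theta\dd\theta,\qquad S(t)=|a(t)|+N(t).
\]

\begin{lemma}\label{even}
{\rm(i)} $N$ is positive and non-decreasing, and $N''+2N'=-2e^{-t}V^*(e^t)$ in the sense of distributions.

{\rm(ii)} $e^{-t}U(e^tz)=\re(a(t)z)+N(t)X_t(z)$, where $X_t$ is subharmonic, $X_t(0)=0$ and $X_t(z)\le K(1+|z|)^2$.

{\rm(iii)} $N(t')\asymp N(t)$ and $S(t')\asymp S(t)$ for $|t-t'|\le1$. The order of $U$ equals $1+\limsup_{t\to\infty}t^{-1}\ln S(t)$, and it is at least $1$.
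\end{lemma}

\begin{proof}
We have
\[
\int_0^\pi\ln|1-s^2e^{2i\theta}|\sin\theta\dd\theta=4\ln^+s+\sum_{j\ge1}\frac{2\min(s,1/s)^{2j}}{j(4j^2-1)},
\]
and hence
\begin{equation}\label{size}
N(t)\asymp e^{-t}\int\ln\big(1+e^{2t}/|\zeta|^2\big)\dd\mu .
\end{equation}
The differential equation holds because $V^*$ is even and harmonic in the upper half-plane. It shows that $e^{2t}N'$ is non-decreasing. By (\ref{class}) and (\ref{size}), $N$ is bounded as $t\to-\infty$, so $N'\ge0$.

Part (ii) follows from (\ref{size}) and the usual bounds for the primary factors. Part (iii) follows from (i), (ii), (\ref{size}) and the identity $a(t')-a(t)=\int_{e^t<|\zeta|\le e^{t'}}\zeta^{-1}\dd\mu$ for $t<t'$.
\end{proof}

For $k\in\mathbb Z$ put
\[
N_k=N(k/\lambda),\qquad S_k=S(k/\lambda),\qquad\eta_k=N_k/S_k,\qquad\widehat S_k=e^{k/\lambda-k}S_k .
\]

\begin{lemma}\label{good}
There is an absolute constant $\eta_*>0$ such that, if $\eta_k$, $d$ and $\delta$ are at most $\eta_*$, then $\E_k\le\varepsilon_0$ and $\frac12\le\gamma_k/\widehat S_k\le2$.
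\end{lemma}

\begin{proof}
Consider a sequence of data with $\eta_k,d,\delta\to0$. By Lemma \ref{even}(iii), $\eta_{k+j}\to0$ for every fixed $j$. By Lemma \ref{even}(ii) and (S1), $\gamma_{k+j}/\widehat S_{k+j}\to1$ and $u_{k+j}\to H$ in $L^1_{\rm loc}$. By (S1) again, $D_{k+j}\to0$ and $E_{k+j}\to0$. Hence $\E_k\to0$.
\end{proof}

For a positive integer $T$, call the index $k$ \emph{$T$-steady} if $N_{k+T}\le(1+1/T)N_{k-T}$. The first conclusion of the next lemma is close in spirit to Hayman's theorem \cite{H3} on functions of exponential type with bounded $m(r,f)M(r,f)$.

\begin{lemma}\label{steady}
For every $\eta>0$ there is $T$ such that, if $d,\delta\le1/T$ and $k$ is $T$-steady, then $\eta_k<\eta$ and $p_k\ge-Kd$.
\end{lemma}

\begin{proof}
Consider a sequence of such data with $T\to\infty$. It suffices to prove the conclusions along a subsequence. After rescaling, $k=0$ and $N(0)=1$. Then $N\to1$ locally uniformly and $U=\re(az)+X$. We may assume that $X\to X_\infty$ in $L^1_{\rm loc}$ and $\mu\to\mu_\infty$ weakly.

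By (\ref{size}), for $r\le e^{T/2}$ we have $\mu(\{|\zeta|\le r\})\le Kr$ and $\int_{|\zeta|>r}|\zeta|^{-2}\dd\mu\le K/r$. So $V$ and $V^*$ converge to the functions $V_\infty$ and $V^*_\infty$ given by the same integrals with $\mu_\infty$, and $V^*_\infty\le K|z|$. By Lemma \ref{even}(i), $V^*_\infty=0$ almost everywhere on $\mathbb R$. By reflection and $N\to1$, we get $V^*_\infty=\frac2\pi|\im z|$. In particular, the radial distribution of $\mu_\infty$ is a positive multiple of $\mathrm dr$, and $V_\infty$ is continuous on each circle $|z|=r$.

By (S2), almost every such circle contains a point $z$ with $V_\infty(z)\le0=V^*_\infty(r)$. Comparing the two integrands, we see that $z^2/\zeta^2>0$ for $\mu_\infty$-almost every $\zeta$. After a rotation, $\mu_\infty$ is therefore carried by $\mathbb R$, and
\[
X_\infty(z)+X_\infty(-z)=V_\infty(z)=\tfrac2\pi|\im z| .
\]
At points of $|z|=r$ where $U\le A_U(r)+o(1)$ we have $V\le o(1)$. By (S2), for almost every $r$ such points can accumulate only at $\pm r$.

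Suppose that $a$ stays bounded. Then we may assume that $U\to U_\infty$. The limit is continuous, since $\mu_\infty$ has bounded density on $\mathbb R$. For almost every $r$, one of the numbers $U_\infty(r)$ and $U_\infty(-r)=-U_\infty(r)$ is at most $-B_{U_\infty}(r)<0$. By continuity we may assume that $U_\infty(r)=B_{U_\infty}(r)>0$ for all $r>0$. For a test function $\varphi\ge0$, the function $\theta\mapsto\int U_\infty(e^{t+i\theta})\varphi(t)\dd t$ then has a maximum at $\theta=0$, so it has no convex corner there. Thus $\mu_\infty$ does not charge the positive axis. It follows that $U_\infty$ is a linear function minus a positive multiple of $\re(z\ln z)$. But then $U_\infty(r)<0$ for large $r$, a contradiction.

So $|a|\to\infty$, that is, $\eta_0\to0$. We may assume that $a/|a|$ converges. By the location of the minimum points, the limit is $\pm1$. Hence $\sin\theta_0\to0$, if $\theta_0$ is taken in $[0,2\pi\lambda)$. Up to a factor $1+o(1)$, the function $u_0$ is $(\re(az)+X(z))/|a|$ with $z=e^{(x+iy+i\theta_0)/\lambda}$. The linear term contributes $O(d)$ to $p_0$. For $X$, the second integral in $J$ tends to $0$, because $\Gamma(\cdot,0)=0$. The first tends to
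\[
\int(\chi_0''-2\chi_0')e^{-x}\int_0^\pi V_\infty(e^{x+iy})\sin y\dd y\dd x=2 .
\]
So the contribution of $X$ is eventually positive.
\end{proof}

\begin{proof}[Proof of Theorem \ref{min}]
Suppose that the theorem is false. Then for every $n$ there are $\rho\in(1,1+1/n]$ and a non-constant entire function $f$ of lower order at most $\rho$ with $\mathcal L(f)<-1-\delta$, where $\delta=nG(\rho)$. Take $U$ from Lemma \ref{reduction}, let $\rho'\in[1,\rho]$ be its order, and put $\lambda=\rho'+\delta^2$. Since $\delta\le G(\rho)/(\rho-1)$, we have $G(\lambda)\le2G(\rho)$ for large $n$. Thus $d$, $\delta$ and $G(\lambda)/\delta$ tend to $0$ as $n\to\infty$. By Lemma \ref{even}(iii),
\begin{equation}\label{rate}
\limsup_{k\to\infty}\frac{\ln\widehat S_k}k=\frac{\rho'}\lambda-1=-\frac{\delta^2}\lambda .
\end{equation}
Let $\mathcal B=\{k\ge0;\ \eta_k\ge\eta_*\}$. For large $n$, Lemma \ref{good} and Proposition \ref{monotone} apply to every $k\ge0$ outside $\mathcal B$. For these $k$ we have $|Z_k|\le K\tau_k\E_k$.

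\emph{Step 1: $\mathcal B$ is not empty for large $n$.} Otherwise $Z_k$ increases to $0$. Since $\E_j^2\ge\delta$, we get
\[
K\tau_k\ge-Z_k\ge c\,\delta\sum_{j\ge k}\tau_j,\qquad k\ge0 .
\]
So these tails decrease at least by a factor $1-c\delta$ at each step. This gives $\limsup k^{-1}\ln\widehat S_k\le-c\delta$, contrary to (\ref{rate}).

\emph{Step 2: passage to the limit.} Choose an element of $\mathcal B$ at which $\widehat S_k$ is largest. Rescale $U$ so that this index becomes $0$ and $S_0=1$, and discard the elements of $\mathcal B$ which become negative. Then $\widehat S_k\le1$ on $\mathcal B$, and $N_k\ge\eta_*$ for $k\ge0$. We claim that
\begin{equation}\label{bounded}
Z_k\le K\qquad\text{for }k\ge0,\ k\notin\mathcal B .
\end{equation}
Indeed, if $k'$ is the first element of $\mathcal B$ after $k$, then $Z_k\le Z_{k'-1}\le K\tau_{k'-1}\le K$. If there is no such element, then $Z_k\le\lim_jZ_j=0$.

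Now let $n\to\infty$. By Lemma \ref{even}(iii) and a diagonal argument, we may assume the following for every $k$ and $T$. The statements ``$k\in\mathcal B$'' and ``$k$ is $T$-steady'' are eventually independent of $n$. The numbers $N_k$, $S_k$ and $\E_k$ converge, and so do $\gamma_k$, $p_k$ and $Z_k$ for $k\ge0$ outside $\mathcal B$. We keep the same notation for the limits. They satisfy (\ref{bounded}) and the conclusions of Proposition \ref{monotone} and Lemmas \ref{good} and \ref{steady}, now with $d=0$ and $\widehat S_k=S_k$.

\emph{Step 3: the contradiction.} Since $N_k$ is non-decreasing, for each fixed $T$ the number of indices in $[0,k]$ which are not $T$-steady is
\begin{equation}\label{count}
O(1+\ln^+N_k).
\end{equation}
Let $T_*$ correspond to $\eta_*$ in Lemma \ref{steady}. No $k\in\mathcal B$ is $T_*$-steady, and $N_k\le1$ on $\mathcal B$. By (\ref{count}), $\mathcal B$ is finite. So $Z_k$ is eventually non-decreasing, and (\ref{bounded}) gives $\sum\tau_k\E_k^2<\infty$.

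We have $|\sqrt{\tau_{k+1}}-\sqrt{\tau_k}|\le K\sqrt{\tau_k}\,\E_k$, so $\tau_k=O(k)$ and $N_k\le S_k=O(k^2)$. By (\ref{count}), for every $T$ all but $O(\ln k)$ of the first $k$ indices are $T$-steady. By Lemma \ref{steady}, $\liminf\eta_k=0$. As $N_k\ge\eta_*$, the sequence $\gamma_k\asymp S_k$ is unbounded. Since $|b_k|\le K\E_k$, it follows that
\begin{equation}\label{diverges}
\sum\E_k=\infty .
\end{equation}

If $Z_k>0$ for some $k>\max\mathcal B$, then $Z_{j+1}\ge(1+c\,\E_j)Z_j$ for all $j\ge k$. By (\ref{diverges}), this contradicts (\ref{bounded}). So $Z_k\le0$ for all large $k$.

If such a $k$ is $T_*$-steady, then $p_k\ge0$. Hence $|Z_k|\le\tau_k|Q_k|\le K\tau_k\E_k^2$, and Proposition \ref{monotone} gives $|Z_{k+1}|\le(1-c)|Z_k|$. At the other indices $|Z_k|$ does not increase. Therefore $|Z_k|$ decays exponentially. But $c\,\tau_k\E_k^2\le|Z_k|$, and $\tau_k$ is bounded below. So $\sum\E_k<\infty$, contrary to (\ref{diverges}).
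\end{proof}

\end{document}
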